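\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cont}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Isometric embeddings of balls into Schur spaces]{Isometric embeddings of balls into Schur spaces\\ and Scottish Book Problem 155}
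\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04, Secondary 46B20, 46B80}
\keywords{Banach space, local isometry, Schur property, Godefroy--Kalton theorem, Scottish Book}

\begin{document}

\begin{abstract}
We prove that the unit ball of $\ell_2$ is isometric to a subset of a Banach space with the Schur property. More generally, every separable Banach space which is uniformly rotund in every direction admits an injective map into a separable Schur space that is isometric on every ball of radius one. After an arbitrarily small change of norm, this applies to every separable Banach space. Thus the Godefroy--Kalton theorem on isometric embeddings has no local version, even up to isomorphism. We deduce a counterexample to Scottish Book Problem 155 whose source contains an isomorphic copy of every separable Banach space and whose target is a Schur space.
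\end{abstract}

\maketitle

\section{Introduction}

Scottish Book Problem 155, due to Mazur and Sternbach, concerns bijections between Banach spaces which are isometric on some ball around each point \cite{Mauldin}. Such a bijection is an isometry if its source is separable \cite{Mori} or if its inverse is continuous \cite{Basso}. Ishiki recently showed that in general it need not be an isometry \cite{Ishiki}. Behind this problem lies a wider question, which is meaningful for separable spaces and for maps that are not onto. If a map $X\to Y$ preserves distances locally, must $Y$ contain a linear copy of $X$?

For global isometries the answer is known. Building on a theorem of Figiel \cite{Figiel}, Godefroy and Kalton proved that if a separable Banach space $X$ is isometric to a subset of a Banach space $Y$, then $X$ is linearly isometric to a subspace of $Y$ \cite[Corollary~3.3]{GK}. Dutrieux and Lancien asked whether an isometric copy of the unit ball, or of a suitable compact subset, is already enough \cite[Section~4]{DL}. They proved that the ball is enough for $c_0$, for $\ell_1$, for separable $C(K)$ spaces, and for finite dimensional polyhedral spaces.

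Embeddings which distort distances are much more flexible. Recall that a Banach space is a \emph{Schur space} if its weakly null sequences are norm null. Such a space contains neither $c_0$ nor any infinite dimensional reflexive space. Kalton showed that every Banach space embeds uniformly into a Schur space \cite{Kalton}. A recent preprint of OpenAI gives a separable space without a linear copy of $c_0$ which contains a bi-Lipschitz copy of every separable metric space \cite{OpenAI}, and Tanaka constructed nonisomorphic separable spaces at Lipschitz distance one \cite{Tanaka}. Results of this kind do not pass automatically to isometries. For example, by \cite{DL} the space of \cite{OpenAI} contains no isometric copy of the ball of $c_0$ under any equivalent norm.

We show that exact local preservation of distances does not force even an isomorphic copy of the source. A Banach space $X$ is \emph{uniformly rotund in every direction}, or URED, if for every $w\in X$ and every bounded sequence $(x_n)$ in $X$,
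\begin{equation}\label{eq:ured}
\lim_n\norm{x_n+w}=\lim_n\norm{x_n-w}=\lim_n\norm{x_n}
\quad\Longrightarrow\quad w=0.
\end{equation}
See \cite{DJS} for equivalent formulations. Every uniformly convex space is URED, and every separable space has an equivalent URED norm \cite{Zizler}.

\begin{theorem}\label{thm:main}
Let $X$ be a separable URED Banach space. There are a separable Schur space $Y$ and an injective map $V\colon X\to Y$ such that
\[
\norm{V(x)-V(x')}_Y=\norm{x-x'}_X
\quad\text{whenever }\norm{x-x'}_X\le 2.
\]
In particular, $V$ is isometric on every closed ball of radius one.
\end{theorem}

\begin{corollary}\label{cor:renorm}
Every separable Banach space has, for every $\eps>0$, a $(1+\eps)$-equivalent norm for which all its bounded subsets embed isometrically into one separable Schur space. No change of norm is needed for separable uniformly convex spaces, such as $\ell_p$ and $L_p[0,1]$ with $1<p<\infty$.
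\end{corollary}

Thus both questions of Dutrieux and Lancien have negative answers for $\ell_2$, even if one asks only for an isomorphic copy. When $X$ is not itself a Schur space, the restriction on distances in Theorem~\ref{thm:main} cannot be removed, by \cite{GK}, and $V$ cannot be onto, by \cite{Mori}. The example of $c_0$ shows that some hypothesis on the norm is needed. Surjectivity can be achieved by adding a nonseparable summand. We write $\cont=2^{\aleph_0}$.

\begin{theorem}\label{thm:bijection}
For every separable URED space $X$ there is a bijection from $X\oplus_1\ell_1(\cont)$ onto a Schur space which is isometric on every closed ball of radius one. In particular, the source of such a bijection can contain an isomorphic copy of every separable Banach space.
\end{theorem}

An embedding as in Theorem~\ref{thm:main} requires, for each short segment, a 1-Lipschitz function which has slope one along it. The difficulty is that a Schur space can accommodate only very restricted families of Lipschitz functions. We introduce a class of \emph{tame} families. They are obtained from finite sets by repeatedly adding errors which are small in norm, or which concentrate on a segment and have small derivative in its direction. A gliding hump argument can be carried out inside this class, and it attaches a Schur space to every tame family. We then build a tame family containing a suitable function for every segment of length two. The URED hypothesis is used only once, to show that the errors in this last construction concentrate on segments.

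Several ingredients adapt earlier ideas. Step~2 of Proposition~\ref{prop:thin} follows Kalton's lemma \cite[Lemma~4.5]{Kalton} and its iteration by Aliaga, No\^us, Petitjean, and Proch\'azka \cite{ANPP}. The operators in Section~\ref{sec:flatten} are modeled on the Whitney extension formula. The function $F$ in Proposition~\ref{prop:norming} is a variant of one used by Ivakhno, Kadets, and Werner \cite{IKW}. For Theorem~\ref{thm:bijection} we follow Ishiki's strategy of adding one $\ell_1$ coordinate for each missing point \cite{Ishiki}, but we keep the isomorphism class of the target under control.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:tools} provides locally finite approximations of convex functions. Section~\ref{sec:tame} introduces tame families and proves their stability properties. Section~\ref{sec:schur} constructs the Schur space of a tame family. Section~\ref{sec:embeddings} proves the results above and ends with an open problem.

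\medskip
\noindent\textbf{Conventions and notation.}
Scalars are real, and $\N=\{1,2,\dots\}$. Until Section~\ref{sec:mainproof}, $X$ is an infinite dimensional separable Banach space and $(q_i)$ is a fixed dense sequence in $X$. We write $B(x,r)$ for an open ball, $d_Z$ for the distance function of a set $Z$, and $d_a=d_{\{a\}}$. We use the scales
\[
s_k=8^{-k},\qquad \eta_k=s_k^2/100\qquad(k\in\N).
\]

\section{Lipschitz functions and linear tools}\label{sec:tools}

We first fix our conventions for derivatives. We then approximate convex functions by families which have only finitely many restrictions near each point.

\subsection{Directional derivatives}

Let $\cL$ be the algebra of bounded Lipschitz functions on $X$, with norm $\norm g_{\cL}=\norm g_\infty+\Lip(g)$. A \emph{family} is a bounded subset of $\cL$. Sums and products of families are taken elementwise. A family is \emph{locally finite} if every point has a neighborhood on which its members have only finitely many distinct restrictions.

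For $u\in X$, let $\partial_ug(x)$ be the derivative of $t\mapsto g(x+tu)$ at zero. For a Lipschitz function $g$ and an open set $O$, we write
\begin{equation}\label{eq:slope}
\abs{\partial_ug-\lambda}\le\eps\quad\text{on }O
\end{equation}
if $\abs{g(x+tu)-g(x)-\lambda t}\le\eps\abs t$ whenever $[x,x+tu]\subset O$. This is equivalent to the same bound on the derivative almost everywhere in $O$ on each line parallel to $u$. Condition \eqref{eq:slope} is preserved by adding constants and by taking pointwise limits, suprema, and infima within a family. It implies
\[
\abs{\partial_vg-\lambda}\le\eps+\Lip(g)\norm{u-v}\quad\text{on }O.
\]

We call $g\in\cL$ \emph{smooth} if $\partial_ug$ exists everywhere and is continuous for each $u\in X$. Smooth functions are produced by a standard infinite convolution. Fix a dense sequence $(v_i)$ in the unit sphere and put
\[
\Av_\rho g(x)=\int_{[-1,1]^{\N}}g\Bigl(x+\rho\sum_i2^{-i}t_iv_i\Bigr)\,dt,
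\]
where $dt$ is the product of the uniform probability measures. This average uses only points within distance $\rho$ of $x$, and it does not increase $\Lip(g)$. Integration in $t_i$ expresses $\partial_{v_i}\Av_\rho g$ as an average of difference quotients with a fixed step, so this derivative is continuous. Difference quotients along $u$ and $v_i$ differ by at most $\Lip(g)\norm{u-v_i}$. Hence $\Av_\rho g$ is smooth.

\subsection{Locally finite approximation}

Let $\cK$ be the set of nonnegative convex 1-Lipschitz functions on $X$. For $f\in\cK$, put $\bar f=\min\{f,4\}$.

\begin{lemma}\label{lem:Q}
There are maps $Q_k\colon\cK\to\cL$, $k\in\N$, with the following properties.
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item\label{Q1} Each $Q_kf$ is smooth and 1-Lipschitz, and $\norm{Q_kf-\bar f}_\infty\le\eta_k$.
\item\label{Q2} For each $k$, the family $Q_k(\cK)$ is locally finite.
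\item\label{Q3} Suppose that $f_n\to f$ pointwise in $\cK$, that $f(z)<4$, and that $\partial_uf(z)$ exists. Then $\partial_uQ_kf_n(x)\to\partial_uf(z)$ as $n,k\to\infty$ and $x\to z$ jointly.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$ and put $\delta=\eta_k/4$. For $j\ge k$ and $f,g\in\cK$, write $f\sim_jg$ if
\[
\lfloor\bar f(q_i)/\delta\rfloor=\lfloor\bar g(q_i)/\delta\rfloor\qquad(i\le j).
\]
Each of these equivalence relations has finitely many classes, and they become finer as $j$ increases. For $f\in\cK$, define
\[
L_j=\sup_{g\sim_jf}\bar g-3\delta,\qquad
R_j=\inf_{g\sim_jf}\bar g+3\delta,\qquad
\widetilde f=\sup_{j\ge k}\min\{L_j,R_j\}.
\]
These functions are 1-Lipschitz, and $L_j$ decreases with $j$.

Let $N\ge k$. If $g\sim_Ng'$, then $\abs{\bar g-\bar g'}\le5\delta$ on $B(q_N,2\delta)$. Thus $L_N\le R_N$ on this ball, and there the terms with $j>N$ do not affect the supremum. Hence the restriction of $\widetilde f$ to $B(q_N,2\delta)$ depends only on the $\sim_N$ class of $f$. On the same ball,
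\[
\bar f-3\delta\le L_N\le\widetilde f\le\sup_jR_j\le\bar f+3\delta.
\]
Every ball of radius $\delta$ lies in some $B(q_N,2\delta)$ with $N\ge k$. Therefore $Q_kf=\Av_{\delta/2}\widetilde f$ satisfies \ref{Q1} and \ref{Q2}.

For \ref{Q3}, put $\lambda=\partial_uf(z)$ and fix $\eps>0$. Choose $t>0$ so that the strict inequalities
\begin{equation}\label{eq:threepoints}
\bar g(x)<4,\qquad \bar g(x\pm tu)<4,\qquad
\abs*{\frac{\bar g(x\pm tu)-\bar g(x)}{\pm t}-\lambda}<\eps
\end{equation}
hold for $g=f$ and $x=z$. All the functions $\bar g$ are 1-Lipschitz. Hence there are $r,\gamma>0$ and $N\in\N$ such that \eqref{eq:threepoints} holds whenever $x\in B(z,r)$ and $g\in\cK$ satisfies $\abs{\bar g(q_i)-\bar f(q_i)}\le\gamma$ for $i\le N$. For such $g$, convexity gives $\abs{\partial_u\bar g-\lambda}\le\eps$ on $B(z,r)$.

When $n$ and $k$ are large, this applies to every $g$ used in the construction of $Q_kf_n$. The bound passes through the suprema and infima, and after averaging it holds for $Q_kf_n$ on $B(z,r/2)$.
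\end{proof}

\subsection{Classical facts}

We use Schur's lemma in the following form. If $a_n\in\ell_1$ and $\sum_{m\in A}a_n(m)\to0$ for every $A\subset\N$, then $\norm{a_n}_1\to0$.

A weakly null sequence in an $\ell_1$-sum of Banach spaces is norm null if each of its coordinates is norm null. Indeed, otherwise a subsequence is a small perturbation of a disjointly supported sequence and is equivalent to the unit vector basis of $\ell_1$. In particular, an $\ell_1$-sum of Schur spaces is a Schur space.

Finally, by McShane's theorem \cite{McShane} and truncation, a bounded real Lipschitz function on a subset of $X$ extends to $X$ with the same supremum norm and Lipschitz constant.

\section{Tame families}\label{sec:tame}

We define the admissible errors and the families which they generate. We then show that these families can be cut into annular pieces around segments.

\subsection{Thin sequences}

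From now on, a \emph{segment} is an oriented segment $Z=[a,b]\subset X$ with $\norm{b-a}\le2$. Its direction is $u_Z=(b-a)/\norm{b-a}$. We allow $a=b$, in which case $u_Z=0$ and we identify $Z$ with the point $a$.

A bounded sequence $(h_n)$ in $\cL$ \emph{vanishes near} $x$ if there is a neighborhood of $x$ on which $h_n=0$ for all large $n$. It is \emph{flat at $x$ along $u$} if for every $\eps>0$ there is $r>0$ such that $\abs{\partial_uh_n}\le\eps$ on $B(x,r)$ for all large $n$. It \emph{concentrates on} a segment $Z$ if the following conditions hold.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} It vanishes near every point of $X\setminus Z$.
\item\label{C2} It is flat along $u_Z$ at all but finitely many points of $Z$.
\end{enumerate}
A bounded sequence is \emph{thin} if it concentrates on some segment or tends to zero in $\cL$.

Subsequences of thin sequences are thin. A thin sequence tends to zero pointwise, because it is uniformly Lipschitz and the complement of a segment is dense. The product rule therefore shows that $(g_nh_n)$ is thin whenever $(h_n)$ is thin and $(g_n)$ is bounded in $\cL$.

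A sequence of families $(E_k)$ is \emph{negligible} if its union is bounded and every sequence $h_n\in E_{k_n}$ with $k_n\to\infty$ has a thin subsequence. The class of \emph{tame} families is the smallest class with the following two properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} Every finite set of smooth functions is tame.
\item\label{T2} A family $G$ is tame if $G\subset G_k+E_k$ for every $k$, where each $G_k$ is tame and $(E_k)$ is negligible.
\end{enumerate}
Thus an assertion holds for all tame families once it holds in case \ref{T1} and passes from the $G_k$ to $G$ in \ref{T2}. We call this an induction on $G$.

\begin{lemma}\label{lem:algebra}
The following assertions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Subsets, finite sums, finite products, scalar multiples, and finite unions of tame families are tame.
\item If $(E_k)$ is negligible and every $E_k$ is tame, then $\bigcup_kE_k$ is tame.
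\item Every locally finite family of smooth functions is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
For subsets, use \ref{T2} with $E_k=\{0\}$. In the situation of \ref{T2}, any family $G'$ satisfies
\[
G+G'\subset(G_k+G')+E_k,\qquad GG'\subset G_kG'+E_kG',
\]
and $(E_kG')$ is negligible. Induction on $G$ shows that $G+G'$ and $GG'$ are tame when $G'$ is a finite set of smooth functions. By symmetry, this supplies the initial case of a second induction on $G$, in which $G'$ is any tame family. Constants are smooth, and $G\cup G'\subset\{0,1\}G+\{0,1\}G'$ for nonempty $G$ and $G'$. This proves (a).

For (b), apply \ref{T2} to the inclusion
\[
\bigcup_jE_j\subset\Bigl(\{0\}\cup\bigcup_{j\le k}E_j\Bigr)+\Bigl(\{0\}\cup\bigcup_{j>k}E_j\Bigr).
\]

For (c), use separability to cover $X$ by open sets $O_1,O_2,\dots$ on each of which the family $G$ has finitely many restrictions. Choose a finite set $G_k\subset G$ which represents all restrictions to $O_1\cup\dots\cup O_k$. Let $E_k$ consist of the members of $G-G$ which are zero on this union. Then $(E_k)$ is negligible and $G\subset G_k+E_k$.
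\end{proof}

\subsection{Annular pieces around a segment}\label{sec:flatten}

Fix a $C^\infty$ function $\theta\colon\R\to[0,1]$ which equals one on $(-\infty,2]$, equals zero on $[3,\infty)$, and satisfies $\abs{\theta'}\le2$. For a segment $Z$, put
\[
\zeta_{Z,i}=\theta(Q_id_Z/s_i).
\]
This function is $2/s_i$-Lipschitz. It equals one where $d_Z\le s_i$ and zero where $d_Z\ge4s_i$. For fixed $i$, the family of all $\zeta_{Z,i}$ is tame by \ref{Q2} and Lemma~\ref{lem:algebra}.

Let $Z=[a,b]$ and $g\in\cL$. Put $\varphi(t)=g(a+tu_Z)$ for $0\le t\le\norm{b-a}$, and extend $\varphi$ continuously by constants to $\R$. Let $\varphi_i$ be its convolution with a fixed $C^\infty$ probability density supported in $[-s_i,s_i]$. Define linear operators by
\begin{gather*}
P_{Z,i}g=\varphi_i\circ Q_id_a,\qquad
S_{Z,i}g=(\zeta_{Z,i}-\zeta_{Z,i+1})(g-P_{Z,i}g),\\
T_{Z,j}g=\sum_{i\ge j}S_{Z,i}g.
\end{gather*}
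If $x$ is within $4s_i$ of a point $a+tu_Z\in Z$, then $\abs{Q_id_a(x)-t}\le5s_i$. Consequently,
\begin{equation}\label{eq:error}
\abs{g(x)-P_{Z,i}g(x)}\le10s_i\Lip(g)\quad\text{whenever }d_Z(x)\le4s_i.
\end{equation}
Since $\zeta_{Z,i}-\zeta_{Z,i+1}$ is $18/s_i$-Lipschitz, we obtain $\Lip(S_{Z,i}g)\le182\Lip(g)$. The function $S_{Z,i}g$ is supported in $\{s_{i+1}\le d_Z\le4s_i\}$, and each point belongs to at most two of these sets. Hence there is an absolute constant $C$ such that
\begin{equation}\label{eq:sumbound}
\norm[\Big]{\sum_iS_{Z,i}g_i}_{\cL}\le C\sup_i\norm{g_i}_{\cL}.
\end{equation}
All such sums are taken pointwise, and they are zero on $Z$.

The function $\zeta_{Z,j}g-T_{Z,j}g$ equals $g$ on $Z$ and equals $\sum_{i\ge j}(\zeta_{Z,i}-\zeta_{Z,i+1})P_{Z,i}g$ elsewhere. It therefore depends only on $g|_Z$. Replacing $g$ by a McShane extension of $g|_Z$ gives
\begin{equation}\label{eq:trace}
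\norm{\zeta_{Z,j}g-T_{Z,j}g}_{\cL}\le C_j\bigl(\norm{g|_Z}_\infty+\Lip(g|_Z)\bigr),
\end{equation}
where $C_j$ depends only on $j$. For a single point $z$, we have
\begin{equation}\label{eq:point}
T_{z,j}g=\zeta_{z,j}\,(g-g(z)).
\end{equation}

\begin{lemma}\label{lem:tails}
Let $Z_n=[a_n,b_n]$ be segments with directions $u_n$, let $j_n\to\infty$, and let the functions $g_{n,i}$ be uniformly bounded in $\cL$. Assume that one of the following conditions holds for all $n$ and all $i\ge j_n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $g_{n,i}=g$ for one smooth function $g$.
\item We have $g_{n,i}=h_n$ for one thin sequence $(h_n)$.
\item We have $\abs{\partial_{u_n}g_{n,i}}\le\eps_n$ on $\{d_{Z_n}<5s_i\}$, where $\eps_n\to0$.
\end{enumerate}
Then the sequence $H_n=\sum_{i\ge j_n}S_{Z_n,i}g_{n,i}$ has a thin subsequence.
\end{lemma}

\begin{proof}
The sequence is bounded by \eqref{eq:sumbound}, and $H_n=0$ where $d_{Z_n}\ge4s_{j_n}$. By separability, we may assume that $\min\{d_{Z_n},1\}$ converges pointwise. If the limit has at most one zero, then $(H_n)$ concentrates on a point.

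Otherwise there are $y_n,y_n'\in Z_n$ converging to distinct points. The endpoints of $Z_n$ have the form $y_n+t(y_n'-y_n)$ with $t$ bounded. We may thus assume that $a_n\to a$ and $b_n\to b$, where $a\ne b$. Put $Z=[a,b]$ and $u=u_Z$. Then $u_n\to u$, and \ref{C1} holds.

For all but finitely many $z\in Z$, there is $\lambda\in\R$ with the following property. For every $\eps>0$ there is $r>0$ such that
\begin{equation}\label{eq:commonslope}
\abs{\partial_{u_n}g_{n,i}-\lambda}\le\eps\quad\text{on }B(z,r)\cap\{d_{Z_n}<5s_i\}
\end{equation}
for all large $n$ and all $i\ge j_n$. In case (a), take $\lambda=\partial_ug(z)$. In the other cases, take $\lambda=0$. For (b), observe that a segment on which $(h_n)$ concentrates is either parallel to $Z$ or meets $Z$ in at most one point.

Fix such a point $z\ne a,b$, and fix $\eps>0$. We have $\partial_ud_Z(z)=0$ and $\partial_ud_a(z)=1$. By \ref{Q3}, we may decrease $r$ so that
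\[
\abs{\partial_{u_n}Q_id_{Z_n}}\le\eps,\qquad
\abs{\partial_{u_n}Q_id_{a_n}-1}\le\eps\qquad\text{on }B(z,r)
\]
for all large $n$ and all $i\ge j_n$. We may also assume that $a_n,b_n\notin B(z,r)$ and $10s_{j_n}<r/2$.

Let $x\in B(z,r/2)$ satisfy $d_{Z_n}(x)\le4s_i$, and let $\varphi_i$ be the function associated with $g_{n,i}$ and $Z_n$. The number $\varphi_i'(Q_id_{a_n}(x))$ is an average of $\partial_{u_n}g_{n,i}$ over points of $Z_n$ within $10s_i$ of $x$. By \eqref{eq:commonslope}, it is within $\eps$ of $\lambda$. If $L$ bounds all $\Lip(g_{n,i})$, then the product rule and \eqref{eq:error} give
\[
\abs{\partial_{u_n}S_{Z_n,i}g_{n,i}}\le2\eps+L\eps+10s_iL\cdot18\eps/s_i=(2+181L)\eps
\]
on $B(z,r/2)$. Near a point outside $Z_n$, at most two terms contribute to $H_n$, and on $Z_n$ we have $H_n=0$. Thus $\abs{\partial_{u_n}H_n}\le2(2+181L)\eps$ on $B(z,r/2)$ for large $n$. Since $u_n\to u$, this proves \ref{C2}.
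\end{proof}

\begin{lemma}\label{lem:flatten}
If $G$ is tame, then so is
\[
T(G)=\{T_{Z,j}g\mid Z\text{ is a segment},\ j\in\N,\ g\in G\}.
\]
\end{lemma}

\begin{proof}
First fix $i$. As $Z$ and $g\in G$ vary, the functions $\varphi_i$ form a bounded subset of $C^2[-1,5]$. For each $k$ they therefore have a finite $1/k$-net in $C^1[-1,5]$. The compositions of this net with the functions $Q_id_a$ form a locally finite family of smooth functions. These families approximate all $P_{Z,i}g$ in $\cL$, uniformly as $k\to\infty$. By \ref{T2}, the family of all $P_{Z,i}g$ is tame. Lemma~\ref{lem:algebra} now shows that the family of all $S_{Z,i}g$ is tame for each fixed $i$ and each tame $G$.

We prove the lemma by induction on $G$. The set $T(G)$ is bounded by \eqref{eq:sumbound}. If $G$ is a finite set of smooth functions, write
\[
T_{Z,j}g=\sum_{j\le i<k}S_{Z,i}g+T_{Z,\max\{j,k\}}g.
\]
For fixed $k$, the finite sums form a tame family. The last terms form a negligible sequence of families by Lemma~\ref{lem:tails}(a).

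Now let $G\subset G_k+E_k$ be as in \ref{T2}, with every $T(G_k)$ tame. Given $g\in G$ and $k$, choose $g'\in G_k$ with $g-g'\in E_k$. Then
\[
T_{Z,j}g=T_{Z,j}g'+\sum_{j\le i<k}S_{Z,i}(g-g')+T_{Z,\max\{j,k\}}(g-g').
\]
Since $G-G_k$ is tame, the first two terms range over a tame family. The last terms form a negligible sequence of families by Lemma~\ref{lem:tails}(b). In both cases \ref{T2} applies.
\end{proof}

\section{The Schur space of a tame family}\label{sec:schur}

We show that pointwise convergence on countably many tame families forces uniform convergence on a given one. Iterating this statement will produce the Schur space.

Let $\cM$ be the space of finitely supported signed measures on $X$. For $\mu\in\cM$ and a family $G$, put
\[
\pair g\mu=\int g\,d\mu,\qquad p_G(\mu)=\sup_{g\in G}\abs{\pair g\mu}.
\]
If $\cC$ is a collection of families, a sequence $(\mu_n)$ in $\cM$ is \emph{$\cC$-null} when $\pair g{\mu_n}\to0$ for every $g\in\bigcup\cC$. This property passes to subsequences.

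Let $\cS$ be a set of sequences $(h_m)$ which all lie in one tame family and satisfy $\sum_m\abs{h_m(x)}<\infty$ for every $x$. Put
\[
\Sigma_k(\cS)=\Bigl\{\sum_{m\in A}h_m\Bigm|(h_m)\in\cS,\ A\subset\{k,k+1,\dots\}\Bigr\}.
\]
We call $\cS$ \emph{summable} if $(\Sigma_k(\cS))_k$ is a negligible sequence of families.

\begin{lemma}\label{lem:hump}
If $\cS$ is summable, then $\Sigma_1(\cS)$ is tame. If moreover $(\mu_n)$ is $\{\Sigma_1(\cS)\}$-null, then $\sup_m\abs{\pair{h_m}{\mu_n}}\to0$ for every $(h_m)\in\cS$.
\end{lemma}

\begin{proof}
The sums over subsets of $\{1,\dots,k-1\}$ form a tame family by Lemma~\ref{lem:algebra}. The first assertion thus follows from \ref{T2}. Since $\mu_n$ has finite support, the sequence $(\pair{h_m}{\mu_n})_m$ belongs to $\ell_1$. Schur's lemma gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:thin}
For every tame family $E$ there is a countable collection $\cC$ of tame families such that $\pair{h_n}{\mu_n}\to0$ whenever $(h_n)$ is a thin sequence in $E$ and $(\mu_n)$ is $\cC$-null.
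\end{proposition}

\begin{proof}
We treat four kinds of thin sequences in turn, each time for all tame $E$. Every step applies Lemma~\ref{lem:hump} and the preceding steps to countably many objects which depend on $E$, but not on $(h_n)$ or $(\mu_n)$. The collection $\cC$ consists of all the families required by these applications.

\smallskip
\noindent\emph{Step 1. Sequences which tend to zero in $\cL$.}
The set of all sequences $(g_m)$ in $E$ with $\norm{g_m}_{\cL}\le2^{-m}$ is summable. Every subsequence of $(h_n)$ has a further subsequence in this set, so Lemma~\ref{lem:hump} applies.

\smallskip
\noindent\emph{Step 2. Sequences which vanish near every point.}
Put $O_{m,l}=\bigcup_{i\le m}B(q_i,4^{-l})$. By averaging a Lipschitz cutoff, choose for $m,l\in\N$ a smooth $4^l$-Lipschitz function $\chi_{m,l}\colon X\to[0,1]$ which equals one on $O_{m,l}$ and zero outside $O_{m,l-1}$. For fixed $l$, the family $D_l=\{\chi_{m,l}\mid m\in\N\}$ is locally finite, hence tame.

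Let $\xi$ be one of the countably many finite products of these cutoffs, where we allow $\xi=1$, and let $l\in\N$. Consider all sequences $(H_i)$ in the tame family $E\xi(1-D_l)D_{l+1}$ such that the sets $\{H_i\ne0\}$ are pairwise disjoint and $H_i=0$ on $O_{i,l}$. They form a summable set. Indeed, disjointness bounds their subsums in $\cL$, and the open sets $O_{i,l}$ increase to $X$.

We claim that for every $\eps>0$ there is $m$ such that
\begin{equation}\label{eq:kalton}
\abs{\pair{g\xi(1-\chi_{m,l})}{\mu_n}}\le\eps\qquad(g\in E,\ n\in\N).
\end{equation}
Suppose not. Starting with $m_1=1$, choose $g_i$ and $n_i$ which violate \eqref{eq:kalton} for $m=m_i$. Then choose $m_{i+1}>m_i$ so that $O_{m_{i+1},l+1}$ contains the supports of $\mu_1,\dots,\mu_{n_i}$. This forces $n_{i+1}>n_i$. The function
\[
H_i=g_i\xi(1-\chi_{m_i,l})\chi_{m_{i+1},l+1}
\]
is zero outside $O_{m_{i+1},l}\setminus O_{m_i,l}$, and $\abs{\pair{H_i}{\mu_{n_i}}}>\eps$. This contradicts Lemma~\ref{lem:hump} and proves the claim.

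Fix $\eps>0$. Put $\xi_0=1$, and use the claim to choose $\xi_l=\xi_{l-1}\chi_{m(l),l}$ successively so that
\[
\abs{\pair{g(\xi_{l-1}-\xi_l)}{\mu_n}}\le2^{-l}\eps\qquad(g\in E,\ n\in\N).
\]
Then $\abs{\pair{h_n(1-\xi_n)}{\mu_n}}\le\eps$. It remains to show that $h_n\xi_n=0$ for large $n$. Otherwise there are points $x_n$ with $h_n(x_n)\xi_n(x_n)\ne0$ for infinitely many $n$. They satisfy $x_n\in O_{m(l),l-1}$ for $n\ge l$, so they form a totally bounded set. A subsequence converges, and $(h_n)$ does not vanish near its limit. This is a contradiction.

\smallskip
\noindent\emph{Step 3. Sequences which concentrate on a segment with no exceptional point in \ref{C2}.}
Let $\cS$ consist of all sequences of the form
\begin{equation}\label{eq:annular}
H_m=T_{Z,j_m}g_m-T_{Z,j_{m+1}}g_m=\sum_{j_m\le i<j_{m+1}}S_{Z,i}g_m,
\end{equation}
where $Z$ is any segment, $j_1<j_2<\cdots$, and the functions $g_m\in E$ satisfy
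\begin{equation}\label{eq:smallslope}
\abs{\partial_{u_Z}g_m}\le1/m\quad\text{on }\{d_Z<5s_{j_m}\}.
\end{equation}
These sequences lie in the family $T(E)-T(E)$, which is tame by Lemma~\ref{lem:flatten}. By \eqref{eq:sumbound} and Lemma~\ref{lem:tails}(c), the set $\cS$ is summable.

Suppose that $(h_n)$ concentrates on $Z$ and is flat along $u_Z$ at every point of $Z$. By compactness, for every $m$ there is $r_m>0$ such that $\abs{\partial_{u_Z}h_n}\le1/m$ on $\{d_Z<r_m\}$ for all large $n$. In particular, $\Lip(h_n|_Z)\to0$. We also have $\norm{h_n|_Z}_\infty\to0$. For fixed $j$, write
\[
h_n-T_{Z,j}h_n=(1-\zeta_{Z,j})h_n+(\zeta_{Z,j}h_n-T_{Z,j}h_n).
\]
Both terms lie in tame families which depend only on $E$ and $j$. The first vanishes near every point, and the second tends to zero in $\cL$ by \eqref{eq:trace}. Steps 1 and 2 give
\begin{equation}\label{eq:inner}
\pair{h_n-T_{Z,j}h_n}{\mu_n}\to0\quad\text{for each }j.
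\end{equation}

Assume that $\abs{\pair{h_n}{\mu_n}}\ge2\eps>0$ for infinitely many $n$. We choose increasing sequences $(j_m)$ and $(n_m)$ alternately. First take $j_m$ so large that $5s_{j_m}\le r_m$ and, if $m>1$, every point of the support of $\mu_{n_{m-1}}$ outside $Z$ has distance greater than $4s_{j_m}$ from $Z$. Next use \eqref{eq:inner} to choose $n_m$ so that $g_m=h_{n_m}$ satisfies \eqref{eq:smallslope} and
\[
\abs{\pair{T_{Z,j_m}g_m}{\mu_{n_m}}}\ge\eps.
\]
The function $T_{Z,j_{m+1}}g_m$ is zero on the support of $\mu_{n_m}$. The sequence \eqref{eq:annular} therefore satisfies $\abs{\pair{H_m}{\mu_{n_m}}}\ge\eps$, contrary to Lemma~\ref{lem:hump}.

\smallskip
\noindent\emph{Step 4. Sequences which concentrate on a segment.}
Let $Z$ be the segment and let $A\subset Z$ be the finite exceptional set. We include in $\cC$ the family of all cutoffs $\zeta_{z,j}$, $z\in X$, for each $j$. We claim that every $z\in A$ satisfies
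\begin{equation}\label{eq:exceptional}
\lim_{j\to\infty}\limsup_{n\to\infty}\abs{\pair{\zeta_{z,j}h_n}{\mu_n}}=0.
\end{equation}
For fixed $j$, we have $h_n(z)\pair{\zeta_{z,j}}{\mu_n}\to0$. If \eqref{eq:exceptional} fails, then \eqref{eq:point} gives increasing sequences $(j_m)$ and $(n_m)$ for which $\pair{T_{z,j_m}h_{n_m}}{\mu_{n_m}}$ stays away from zero. The functions $T_{z,j_m}h_{n_m}$ lie in $T(E)$ and concentrate on the point $z$. Flatness along the zero direction is automatic, so this contradicts Step 3.

For large $j$, the cutoffs $\zeta_{z,j}$ with $z\in A$ have disjoint supports. The sequence
\[
\Bigl(1-\sum_{z\in A}\zeta_{z,j}\Bigr)h_n
\]
is then of the kind treated in Step 3. It lies in a tame family which depends only on $E$, $j$, and the cardinality of $A$. Its pairing with $\mu_n$ therefore tends to zero. Together with \eqref{eq:exceptional}, this completes the proof.
\end{proof}

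\begin{lemma}\label{lem:uniform}
For every tame family $G$ there is a countable collection $\cC(G)$ of tame families such that $p_G(\mu_n)\to0$ for every $\cC(G)$-null sequence $(\mu_n)$.
\end{lemma}

\begin{proof}
We use induction on $G$. If $G$ is finite, take $\cC(G)=\{G\}$. In the situation of \ref{T2}, replace $E_k$ by $E_k\cap(G-G_k)$. Then $E=\bigcup_kE_k$ is tame by Lemma~\ref{lem:algebra}. Let $\cC(G)$ be the union of all $\cC(G_k)$ and the collection which Proposition~\ref{prop:thin} assigns to $E$.

Let $(\mu_n)$ be $\cC(G)$-null, and let $g_n\in G$. Choose $k_n\to\infty$ so slowly that $p_{G_{k_n}}(\mu_n)\to0$. Write $g_n=g_n'+h_n$ with $g_n'\in G_{k_n}$ and $h_n\in E_{k_n}$. Every subsequence of $(h_n)$ has a thin subsequence, so Proposition~\ref{prop:thin} gives $\pair{h_n}{\mu_n}\to0$. Hence $\pair{g_n}{\mu_n}\to0$. Since the $g_n$ were arbitrary, the lemma follows.
\end{proof}

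\begin{proposition}\label{prop:schur}
Let $G$ be a tame family of 1-Lipschitz functions. There are a separable Schur space $Y$ and a map $V\colon X\to Y$ such that
\[
\sup_{g\in G}\abs{g(x)-g(x')}\le\norm{V(x)-V(x')}_Y\le\norm{x-x'}
\qquad(x,x'\in X).
\]
\end{proposition}

\begin{proof}
By iterating Lemma~\ref{lem:uniform}, we obtain a countable collection $\cC=\{G_1,G_2,\dots\}$ of tame families such that $G\in\cC$ and $\cC(G_j)\subset\cC$ for every $j$. Choose $c_j>0$ so that $c_jG_j$ lies in the unit ball of $\cL$. Put
\[
p_j=\max\{p_G,\,c_jp_{G_j}\},\qquad
\norm\mu_Y=\sum_{j\ge1}2^{-j}p_j(\mu)\qquad(\mu\in\cM).
\]
Let $Y$ be the completion of $\cM$ modulo the kernel of this seminorm, and let $V(x)$ be the class of the Dirac measure $\delta_x$. The required inequalities hold for each $p_j$, hence for their average. In particular, $V$ is continuous and $Y$ is separable.

Since the image of $\cM$ is dense in $Y$, it suffices to check the Schur property for weakly null sequences $(\mu_n)$ from $\cM$. Every member of every $G_j$ defines a bounded functional on $Y$. Thus $(\mu_n)$ is $\cC$-null, and $p_j(\mu_n)\to0$ for every $j$. The space $Y$ embeds isometrically into the $\ell_1$-sum of the Banach spaces determined by the seminorms $2^{-j}p_j$. There our sequence is weakly null and each of its coordinates is norm null. It is therefore norm null.
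\end{proof}

\section{The locally isometric maps}\label{sec:embeddings}

Three tasks remain. We construct a tame family which detects all distances up to two, deduce the main theorem, and turn the resulting injection into a bijection.

\subsection{A tame norming family}

\begin{proposition}\label{prop:norming}
Assume that $X$ is URED. There is a tame family of 1-Lipschitz functions $f^{a,b}$, indexed by the pairs $a,b\in X$ with $\norm{a-b}=2$, such that
\[
f^{a,b}(x)=\norm{x-a}-1\qquad(x\in[a,b]).
\]
\end{proposition}

\begin{proof}
Fix $a$ and $b$, and put
\[
m=\frac{\bar d_a-\bar d_b}2,\qquad
e=\frac{\bar d_a+\bar d_b}2-1,\qquad
F=m\Bigl(1-\frac e4\Bigr).
\]
Then $\abs m\le1$ and $0\le e\le3$. On $[a,b]$ we have $e=0$ and $F=d_a-1$. Where $e>0$, the second factor of $F$ leaves room in the Lipschitz constant. We use this room to join approximations of increasing precision.

Define
\begin{gather*}
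m_k=\frac{Q_kd_a-Q_kd_b}2,\qquad e_k=\frac{Q_kd_a+Q_kd_b}2-1,\\
F_k=m_k\Bigl(1-\frac{e_k+\eta_k}4\Bigr),\qquad \psi_k=\theta(e_k/s_k).
\end{gather*}
We have $\abs{m_k-m}\le\eta_k$ and $e\le e_k+\eta_k\le e+2\eta_k\le4$. Hence $\abs{F_k-F}\le2\eta_k$. For a unit vector $v$,
\[
\abs{\partial_vm_k}+\abs{\partial_ve_k}
=\max\{\abs{\partial_vQ_kd_a},\abs{\partial_vQ_kd_b}\}\le1,
\]
and therefore
\begin{equation}\label{eq:room}
\abs{\partial_vF_k}\le\max\{1-e/4,\,1/2\}.
\end{equation}

The function $\psi_k$ equals one near every point where $e\le s_k$, and zero near every point where $e\ge4s_k$. Thus $1\ge\psi_1\ge\psi_2\ge\dots\ge0$. At any point, at most one derivative $\partial_v\psi_k$ is nonzero. For that index we have $s_k<e<4s_k$ and
\begin{equation}\label{eq:joining}
\abs{(F_{k+1}-F_k)\,\partial_v\psi_k}\le8\eta_k/s_k\le s_k/4\le e/4\le1/8.
\end{equation}
Put
\[
f_K=F_1+\sum_{k<K}\psi_k(F_{k+1}-F_k).
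\]
Its derivative along $v$ is a convex combination of $\partial_vF_1,\dots,\partial_vF_K$, plus at most one term as in \eqref{eq:joining}. By \eqref{eq:room}, the function $f_K$ is 1-Lipschitz. The sequence $(f_K)$ converges uniformly to a 1-Lipschitz function $f^{a,b}$. On $[a,b]$ all $\psi_k$ equal one, so there $f^{a,b}=F=d_a-1$.

We now prove tameness. All the functions $f_K$ are uniformly bounded. For fixed $K$ and varying $a,b$, they form a locally finite family of smooth functions. By \ref{T2}, it suffices to show that the remainders $f^{a,b}-f_K$ form a negligible sequence of families.

Let $h_n$ be the remainder associated with $a_n,b_n,K_n$, where $K_n\to\infty$. A superscript $n$ will indicate dependence on $a_n,b_n$. The function $h_n$ is zero where $e^n\ge4s_{K_n}$. If $(a_n)$ is unbounded, then a subsequence of $(h_n)$ vanishes near every point. Otherwise we may assume that
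\[
d_{a_n}\to\alpha,\qquad d_{b_n}\to\beta
\]
pointwise, where $\alpha,\beta\in\cK$ and $\alpha+\beta\ge2$. The set
\[
Z=\{x\in X\mid\alpha(x)+\beta(x)=2\}
\]
is closed and convex. Outside $Z$ the limit of $e^n$ is positive, so $(h_n)$ vanishes near every point outside $Z$. For $x,x'\in Z$, the distance $\norm{x-x'}$ is bounded by both $\alpha(x)+\alpha(x')$ and $\beta(x)+\beta(x')$. Thus $Z$ has diameter at most two.

The convex functions $\alpha$ and $\beta$ have constant sum on $Z$, so both are affine there. If $Z$ contained a nondegenerate triangle, then $\alpha$ would be constant on some $[y-w,y+w]\subset Z$ with $w\ne0$. The sequence $x_n=y-a_n$ would then violate \eqref{eq:ured}. Hence $Z$ is empty, a point, or a nondegenerate segment. In the first two cases $(h_n)$ is thin.

In the last case, let $u=u_Z$ and let $z\in Z$ be different from the endpoints. The derivatives $\partial_u\alpha(z)$ and $\partial_u\beta(z)$ exist, and $\alpha(z),\beta(z)\le2$. By \ref{Q1} and \ref{Q3}, the numbers $\partial_uF_k^n(x)$ have a limit as $n,k\to\infty$ and $x\to z$. Summation by parts and \eqref{eq:joining} give, for every $K>K_n$,
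\[
\abs{\partial_u(f_K^n-f_{K_n}^n)(x)}
\le\sup_{k\ge K_n}\abs{\partial_uF_k^n(x)-\partial_uF_{K_n}^n(x)}+s_{K_n}.
\]
The right hand side does not depend on $K$, and it tends to zero as $n\to\infty$ and $x\to z$. Letting $K\to\infty$, we see that $(h_n)$ is flat at $z$ along $u$. Thus $(h_n)$ concentrates on $Z$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is finite dimensional, take the identity map. Otherwise let $G$ consist of the functions $f^{a,b}$ from Proposition~\ref{prop:norming} and the functions $\zeta_{x,1}/16$ for $x\in X$. This is a tame family of 1-Lipschitz functions. Let $Y$ and $V$ be given by Proposition~\ref{prop:schur}.

If $\norm{x-x'}\le2$, then $x$ and $x'$ lie on a segment $[a,b]$ of length two, and
\[
\norm{x-x'}=\abs{f^{a,b}(x)-f^{a,b}(x')}\le\norm{V(x)-V(x')}_Y\le\norm{x-x'}.
\]
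If $\norm{x-x'}>2$, then $\zeta_{x,1}(x)=1$ and $\zeta_{x,1}(x')=0$. Hence $V$ is injective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:renorm}]
If $X$ is URED, then $x\mapsto rV(x/r)$ embeds the ball of radius $r$ isometrically into $Y$ for every $r>0$. For a general separable $X$, we recall the standard renorming. Choose an injective operator $J\colon X\to\ell_2$ of norm at most one, and put $\abs x^2=\norm x^2+\eps^2\norm{Jx}_2^2$. Then $\norm x\le\abs x\le(1+\eps)\norm x$ and
\[
\abs{x+w}^2+\abs{x-w}^2-2\abs x^2\ge2\eps^2\norm{Jw}_2^2.
\]
Thus the new norm satisfies \eqref{eq:ured}.
\end{proof}

\subsection{From an injection to a bijection}

The next proposition shows that surjectivity costs only a summand $\ell_1(\cont)$ on each side.

\begin{proposition}\label{prop:bijection}
Let $X$ and $W$ be separable Banach spaces, and let $V\colon X\to W$ be injective and preserve all distances at most one. Then there are a Banach space $Y$ isomorphic to $W\oplus_1\ell_1(\cont)$ and a bijection $U\colon X\oplus_1\ell_1(\cont)\to Y$ which preserves all distances at most one.
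\end{proposition}

\begin{proof}
We may assume that $V(0)=0$. Subdividing line segments shows that $V$ is 1-Lipschitz.

Let $A$ be the space of continuous functions $\R\to\R$ which are affine between consecutive integers, vanish at all multiples of six, and are $6$-periodic on each of the half-lines $(-\infty,6]$ and $[6,\infty)$. We give this finite dimensional space the norm $\Lip$. Let $\pi(t)\in A^*$ be evaluation at $t$. Then $\pi$ is 1-Lipschitz and vanishes at the multiples of six. Put
\[
\widetilde X=X\oplus_1\ell_1(\cont),\qquad
Y=W\oplus_1\Bigl(\bigoplus_{\gamma<\cont}(A^*\oplus_1\R\oplus_1\R)\Bigr)_{\ell_1},
\]
and denote the norm of $Y$ by $\abs{\,\cdot\,}$. Let $\widetilde X_\gamma$ and $Y_\gamma$ consist of the vectors whose coordinates with indices at least $\gamma$ are zero. Well order $Y$ in order type $\cont$.

For $p=(x,(t_\gamma))\in\widetilde X$, the map will have the form
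\begin{equation}\label{eq:U}
\begin{gathered}
U(p)=\bigl(V(x),(\kappa_\gamma(p))_{\gamma<\cont}\bigr)+\sum_{\gamma<\cont}\lambda_\gamma(t_\gamma)\,y_\gamma,\\
\kappa_\gamma(p)=\Bigl(\pi(t_\gamma),\ \iota_\gamma(p),\ \iota_\gamma(p)\frac{t_\gamma}{1+\abs{t_\gamma}}\Bigr).
\end{gathered}
\end{equation}
We choose $y_\gamma\in Y_\gamma$ and the functions $\lambda_\gamma,\iota_\gamma$ by recursion. All terms with $t_\gamma=0$ will be zero, so the earlier choices already determine $U\colon\widetilde X_\gamma\to Y_\gamma$.

If this map is onto, put $y_\gamma=0$, $\lambda_\gamma=0$, and $\iota_\gamma(p)=\min\{\abs{t_\gamma},1\}$. Otherwise call $\gamma$ \emph{active}, and let $y_\gamma$ be the least element of $Y_\gamma\setminus U(\widetilde X_\gamma)$. Choose a multiple $N_\gamma$ of six with $N_\gamma\ge12+6\abs{y_\gamma}$. Let $c_\gamma\in\widetilde X$ be the point whose only nonzero coordinate is $t_\gamma=N_\gamma$, and put
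\[
\lambda_\gamma(t)=\frac{(t-6)_+}{N_\gamma-6},\qquad
\iota_\gamma(p)=\min\{\abs{t_\gamma},\,1,\,\norm{p-c_\gamma}\}.
\]
We call the points $c_\gamma$ \emph{tips}. They satisfy $U(c_\gamma)=y_\gamma$.

The last sum in \eqref{eq:U} is finite at each point and defines a $1/6$-Lipschitz map. The unit balls around the tips are disjoint. Hence, for any two points of $\widetilde X$, the term $\norm{p-c_\gamma}$ affects $\iota_\gamma$ for at most two indices. It follows that $U$ is a well-defined Lipschitz map into $(Y,\abs{\,\cdot\,})$.

\smallskip
\noindent\emph{Injectivity.}
If $p$ is not a tip, then $\kappa_\gamma(p)$ determines $t_\gamma$, and it is zero exactly when $t_\gamma=0$. Suppose that $U(p)=U(p')$ for two points which are not tips, and write $p'=(x',(t_\gamma'))$. If $\lambda_\gamma(t_\gamma)\ne\lambda_\gamma(t'_\gamma)$ for some $\gamma$, take the largest such index. The vectors $y_\beta$ with $\beta\le\gamma$ have zero $\gamma$th coordinate. Thus $\kappa_\gamma(p)=\kappa_\gamma(p')$ and $t_\gamma=t_\gamma'$, a contradiction. The last sums in \eqref{eq:U} therefore agree, and the remaining terms give $p=p'$.

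Suppose next that $U(p)=y_\gamma$, where $\gamma$ is active and $p$ is not a tip. If the largest index $\beta$ with $\lambda_\beta(t_\beta)\ne0$ satisfied $\beta\ge\gamma$, then the $\beta$th coordinate of $U(p)$ would be $\kappa_\beta(p)\ne0$. This is impossible, so the last sum in \eqref{eq:U} belongs to $Y_\gamma$. Hence $\kappa_\beta(p)=0$ for every $\beta\ge\gamma$, and $p\in\widetilde X_\gamma$. This contradicts the choice of $y_\gamma$. Finally, distinct tips have distinct images because $c_\beta\in\widetilde X_\gamma$ for $\beta<\gamma$.

\smallskip
\noindent\emph{Surjectivity.}
Every $y\in Y$ has countable support, and $\cont$ has uncountable cofinality. Thus $y\in Y_\beta$ for some $\beta<\cont$. If $y$ were outside the range, then every $\gamma\ge\beta$ would be active and $y_\gamma$ would precede $y$. This would give $y$ a set of $\cont$ distinct predecessors, which is impossible.

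\smallskip
\noindent\emph{The norm.}
Define
\[
\norm y_Y=\sup\{\abs{\Phi(y)}\mid\Phi\in Y^*,\ \abs\Phi\le2,\ \Lip(\Phi\circ U)\le1\}.
\]
Since $U$ is Lipschitz, this norm is equivalent to $\abs{\,\cdot\,}$. It makes $U$ 1-Lipschitz. Given $p,p'$ with $\norm{p-p'}\le1$, we construct a functional in this supremum which attains their distance.

Choose $w$ in the unit ball of $W^*$ with $w(V(x)-V(x'))=\norm{x-x'}$. We take $\Phi=(w,(a_\gamma,0,0)_{\gamma<\cont})$, where the functions $a_\gamma\in A$ are chosen recursively with $\Lip(a_\gamma)\le2$. At stage $\gamma$ the number $\Phi(y_\gamma)$ is already determined. Put $b=\Phi(y_\gamma)/(N_\gamma-6)$ if $\gamma$ is active, and $b=0$ otherwise. Then $\abs b\le1/3$.

Choose an integer $k$ with $t_\gamma,t_\gamma'\in[k,k+2]$ and a sign $\sigma$ with $\sigma(t_\gamma-t_\gamma')=\abs{t_\gamma-t_\gamma'}$. Let $g_\gamma$ be the continuous piecewise affine function with $g_\gamma(0)=0$ which has slope $\sigma$ on all translates of $[k,k+2]$ by multiples of six. Elsewhere let its slope be $-\sigma/2$ to the left of six and $(3b-\sigma)/2$ to the right of six. Then $g_\gamma$ is 1-Lipschitz, and
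\[
a_\gamma(t)=g_\gamma(t)-b(t-6)_+
\]
belongs to $A$ and satisfies $\Lip(a_\gamma)\le2$. This completes the recursion. By \eqref{eq:U}, every $(z,(\tau_\gamma))\in\widetilde X$ satisfies
\[
\Phi\bigl(U(z,(\tau_\gamma))\bigr)=w(V(z))+\sum_\gamma g_\gamma(\tau_\gamma).
\]
This function is 1-Lipschitz for the sum norm, and its values at $p$ and $p'$ differ by $\norm{p-p'}$. Hence $\norm{U(p)-U(p')}_Y=\norm{p-p'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
Apply Proposition~\ref{prop:bijection} to the map from Theorem~\ref{thm:main}, and replace the resulting bijection by $p\mapsto2U(p/2)$. Its target is isomorphic to an $\ell_1$-sum of Schur spaces and is therefore a Schur space. For the last assertion, let $X$ be $C[0,1]$ with an equivalent URED norm and use the Banach--Mazur theorem.
\end{proof}

The URED condition is sufficient for Theorem~\ref{thm:main}, but the identity map of $\ell_1$ shows that it is not necessary. The obstructions found in \cite{DL} suggest looking for the exact dividing line.

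\begin{problem}
Characterize the separable Banach spaces whose unit ball is isometric to a subset of a Schur space.
\end{problem}

\end{document}
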